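\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[top=1.6in, bottom=1.3in, left=1.3in, right=1.3in]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counting Self-Fibonacci Divisors]{A Short Proof of the Upper Bound for Self-Fibonacci Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B39, 11N25}

\begin{abstract}
Let $A(x)$ count the integers $n\le x$ that divide the $n$-th Fibonacci number. We give a short, self-contained proof of the bound of Luca and Tron,
\[A(x)\leq x^{1-(1/2+o(1))\log\log\log x/\log\log x}.\]
\end{abstract}

\maketitle

\section{Introduction}

A Fibonacci number $F_n$ is seldom a multiple of its index. The indices for which this happens,
\[ \mathcal A:=\{n\ge 1: n\mid F_n\}=\{1,\ 5,\ 12,\ 24,\ 25,\ 36,\ 48,\ 60,\ \ldots\}, \]
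are called \emph{self-Fibonacci divisors}, and we write $A(x)$ for the number of those not exceeding $x$.

Alba Gonz\'alez--Luca--Pomerance--Shparlinski \cite{ALPS} showed that $\log A(x)$ is at most $\log x-(1+o(1))\sqrt{\log x\log\log x}$. Our subject is the following sharper estimate of Luca--Tron.

\begin{theorem}[\cite{LT}, Theorem 1.2]\label{main}
As $x\to\infty$,
\[ \log A(x)\leq \log x-\left(\frac12+o(1)\right)\frac{\log x\log\log\log x}{\log\log x}. \]
\end{theorem}

Let $z(n)$ be the first positive index $d$ with $n\mid F_d$. The proof in \cite{LT} classifies the elements of $\mathcal A$ by the value of $n/z(n)$, using the iterates of $z$ and the $p$-adic valuations of Fibonacci numbers. It then handles small values of $n/z(n)$ by de Bruijn's estimate for smooth numbers, and large values by a theorem of Gordon--Pomerance \cite{GP} on the fibres of $z$. Sanna \cite{Sa} extended the result to Lucas sequences. A later proof by Jha--Nath--Tron \cite[Theorem 3.3]{JNT} keeps the two cases and the theorem of Gordon--Pomerance, but replaces the classification by a bound for the number of $n$ with $\gcd(n,z(n))$ large, which relies on the Brun--Titchmarsh inequality.

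The proof below needs no classification, no division into cases, and no values of $z$ other than those at primes. It rests on the remark that an integer has at most one factorisation $nm$ with $n\in\mathcal A$ and $m$ coprime to $10F_n$. This bounds $A(x)$ in terms of a single Euler product. The only result we quote is Mertens' estimate \cite[Theorem 427]{HW}
\begin{equation}\label{mertens}
\sum_{p\le y}\frac1p=\log\log y+O(1)\qquad(y\ge 3).
\end{equation}
Throughout, $p$ denotes a prime and $v_p$ the corresponding valuation.

Several ideas are borrowed. The passage from uniqueness of factorisation to a weighted inequality goes back to Erd\H os's work on primitive sets \cite{E}; the closest form we know is an identity of Weingartner \cite[Lemma 1]{W} for practical numbers and their relatives. The fact that the prime factors of $z(p)$ are smaller than $p$, for $p\ne2,5$, underlies the work of Jarden, Hoggatt--Bergum, Somer and Smyth on the structure of $\mathcal A$ (see \cite[Section 2]{Sm}), and is also used in \cite{LT}. Finally, our use of Rankin's method and our estimate of the Euler product follow Pomerance \cite{P}. This is the calculation behind the theorem of Gordon--Pomerance, and we carry it out in full.

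Apart from the inequality $1\le F_n<2^n$ for $n\ge1$, all we need to know about Fibonacci numbers is a classical lemma of Lucas.

\begin{lemma}\label{lucas}
Let $p\neq5$. Then $z(p)$ exists and divides $p-1$ or $p+1$. Moreover, $p\mid F_n$ if and only if $z(p)\mid n$.
\end{lemma}
\begin{proof}
The polynomial $X^2-X-1$, of discriminant $5$, has distinct nonzero roots $\alpha,\beta$ in $\mathbb F_{p^2}$, and in this field $F_n=(\alpha^n-\beta^n)/(\alpha-\beta)$. So $p\mid F_n$ exactly when $(\alpha/\beta)^n=1$, and $z(p)$ is the order of $\alpha/\beta$. Raising to the $p$-th power either fixes or swaps the two roots, whence $(\alpha/\beta)^p=(\alpha/\beta)^{\pm1}$.
\end{proof}

\section{Arithmetical Reduction}

We begin with the only step that uses the definition of $\mathcal A$.

\begin{lemma}\label{unique}
A positive integer has at most one factorisation $nm$ with $n\in\mathcal A$ and $\gcd(m,10F_n)=1$.
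\end{lemma}
\begin{proof}
Suppose that $nm=n'm'$ are two such factorisations with $n\ne n'$. Let $p$ be the least prime with $v_p(n)\ne v_p(n')$, say $v_p(n)<v_p(n')$. Then $p\mid m$, so $p\nmid 10F_n$.

Also, $p$ divides $n'$ and hence $F_{n'}$, so $z(p)\mid n'$ by Lemma \ref{lucas}. As $z(p)$ divides one of the even numbers $p\pm1$, its prime factors are at most $(p+1)/2<p$. At such primes $n$ and $n'$ have the same valuation. Therefore $z(p)\mid n$, that is, $p\mid F_n$, a contradiction.
\end{proof}

This uniqueness limits the size of $\mathcal A$ as follows.

\begin{theorem}\label{reduction}
For all $x\ge1$ and $s>0$,
\[ A(x)\le x^s\max_{n\le x}\prod_{p\mid 10F_n}\left(1-p^{-s}\right)^{-1}. \]
\end{theorem}
\begin{proof}
Call the maximum $M$. Let $\mathcal S$ be the set of positive integers with no prime factor greater than $x$, and put
\[ Z:=\sum_{m\in\mathcal S}m^{-s}=\prod_{p\le x}\left(1-p^{-s}\right)^{-1}<\infty. \]
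For $n\le x$, restricting the sum to those $m$ that are coprime to $10F_n$ deletes the factors with $p\mid 10F_n$ from the product, and so leaves at least $Z/M$. By Lemma \ref{unique}, the products $nm$ in the next display are distinct elements of $\mathcal S$. Hence
\[ Z\ge\sum_{\substack{n\in\mathcal A\\ n\le x}}\ \sum_{\substack{m\in\mathcal S\\ \gcd(m,10F_n)=1}}(nm)^{-s}\ge A(x)\,x^{-s}\,\frac ZM, \]
and it remains to cancel $Z$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $x$ be large, put $y:=\log x$, and define $\delta$ by $y^{2\delta}=\log y/(\log\log y)^2$. Then
\begin{equation}\label{delta}
\delta=\left(\frac12+o(1)\right)\frac{\log\log\log x}{\log\log x},
\end{equation}
so we may assume that $1/\log y\le\delta\le1/4$. We shall apply Theorem \ref{reduction} with $s=1-\delta$, passing from products to sums by means of
\begin{equation}\label{exp}
(1-t)^{-1}\le1+4t\le e^{4t}\qquad(0\le t\le 3/4).
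\end{equation}

Let $n\le x$; all estimates below are uniform in $n$. Since $n$ has at most $2y$ prime factors, separating those up to $y$ from the others and using \eqref{mertens} gives
\[ \sum_{p\mid n}p^{2\delta-1}\le y^{2\delta}\sum_{p\le y}\frac1p+2y\cdot y^{2\delta-1}\ll y^{2\delta}\log\log y=o(\log y). \]
As $p^{2\delta-1}\le 2^{-1/2}<3/4$, it follows from \eqref{exp} that
\begin{equation}\label{divisors}
\sum_{d\mid n}d^{2\delta-1}\le\prod_{p\mid n}\left(1-p^{2\delta-1}\right)^{-1}\le y^{o(1)}.
\end{equation}

Next, given $d\ge1$, let $p_1<\dots<p_r$ be the primes $p\neq5$ with $z(p)=d$. Their product divides $F_d<2^d$, so $r<d$. By Lemma \ref{lucas}, each has the form $kd\pm1$ with $k\ge1$. A single $k$ accounts for at most two of them, so $p_j+1\ge jd/2$, and thus $p_j\ge 2(p_j+1)/3\ge jd/3$. Consequently,
\begin{equation}\label{fibre}
\sum_{j\le r}p_j^{\delta-1}\le3d^{\delta-1}\sum_{j\le d}j^{\delta-1}\le3d^{\delta-1}\int_0^d t^{\delta-1}\,\mathrm dt=\frac3\delta\,d^{2\delta-1}.
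\end{equation}

Every prime factor $p\ne2,5$ of $10F_n$ satisfies $z(p)\mid n$. Summing \eqref{fibre} over $d\mid n$ and using \eqref{divisors}, we find that
\[ \sum_{p\mid10F_n}p^{\delta-1}\le2+\frac3\delta\sum_{d\mid n}d^{2\delta-1}\le y^{o(1)}. \]
Theorem \ref{reduction} and \eqref{exp} now yield
\[ \log A(x)\le(1-\delta)\log x+(\log x)^{o(1)}, \]
which by \eqref{delta} proves Theorem \ref{main}.\qed

\section{Comments}

Sanna's extension \cite{Sa} comes from the same argument. Let $u_0=0$, $u_1=1$ and $u_{n+2}=au_{n+1}+bu_n$, where $a$ and $b\neq0$ are integers and the ratio of the roots of $X^2-aX-b$ is not a root of unity. Then $D:=2b(a^2+4b)$ is nonzero, and Lemma \ref{lucas} holds for $p\nmid D$ with the same proof. Section 2 carries over with $Du_n$ in place of $10F_n$. In Section 3 we set aside the primes dividing $D$. Since $1\le|u_d|\le2^{Kd}$ for a constant $K\ge1$, we have $r\le Kd$, which multiplies the bound \eqref{fibre} by at most $K$. So Theorem \ref{main} holds for the number of $n\le x$ dividing $u_n$.

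The heuristic in \cite{LT} predicts that $1/2$ can be replaced by $1$, which we do not prove. In our argument the factor $1/2$ comes entirely from the exponent $2\delta$ in \eqref{fibre}, where we allow as many as $d$ primes to have $z(p)=d$.

\begin{thebibliography}{99}

\bibitem{ALPS} J. J. Alba Gonz\'alez, F. Luca, C. Pomerance and I. E. Shparlinski, \emph{On numbers $n$ dividing the $n$th term of a linear recurrence}, Proc. Edinb. Math. Soc. \textbf{55} (2012), 271--289.

\bibitem{E} P. Erd\H os, \emph{Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. \textbf{10} (1935), 126--128.

\bibitem{GP} D. M. Gordon and C. Pomerance, \emph{The distribution of Lucas and elliptic pseudoprimes}, Math. Comp. \textbf{57} (1991), 825--838; corrigendum, \textbf{60} (1993), 877.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

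\bibitem{JNT} A. Jha, A. Nath and E. Tron, \emph{The moments of split greatest common divisors}, arXiv:2408.05820.

\bibitem{LT} F. Luca and E. Tron, \emph{The distribution of self-Fibonacci divisors}, Advances in the Theory of Numbers, Fields Inst. Commun. \textbf{77}, Springer, 2015, 149--158; arXiv:1410.2489.

\bibitem{P} C. Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. \textbf{37} (1981), 587--593.

\bibitem{Sa} C. Sanna, \emph{On numbers $n$ dividing the $n$th term of a Lucas sequence}, Int. J. Number Theory \textbf{13} (2017), 725--734.

\bibitem{Sm} C. Smyth, \emph{The terms in Lucas sequences divisible by their indices}, J. Integer Seq. \textbf{13} (2010), Article 10.2.4.

\bibitem{W} A. Weingartner, \emph{On the constant factor in several related asymptotic estimates}, Math. Comp. \textbf{88} (2019), 1883--1902; arXiv:1705.06349.

\end{thebibliography}

\end{document}
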